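\documentclass[amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{The existence threshold for extremal dyonic black holes in D=4 Gauss-Bonnet gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study analytically which $AdS_2\times S^2$ horizons of the Einstein-Maxwell-dilaton theory with a Gauss-Bonnet term belong to asymptotically flat black holes. For every dilaton coupling $a>0$ we prove that extremal dyons exist once the magnetic charge $q_m$ exceeds a bound which depends neither on the electric charge nor on the asymptotic dilaton. For large $a$ the bound is sharp among solutions with non-degenerate radial equations and monotone area. The threshold is $q_m^2=2\alpha(\sqrt{1+a^2}-1)+O(\alpha/a^2)$, where $\alpha$ is the Gauss-Bonnet coupling. It differs from the boundary suggested by the local analysis: in between, the horizon is regular and has a well defined entropy, but there is no such black hole. Above the threshold the gaps between the known numerical domains are filled by solutions whose horizons need not be analytic, but are at least $C^2$ for $a^2\ge3$. We also prove that dyons with analytic horizons exist, and that the discrete family of extremal dyons of the uncorrected theory is recovered from them in a correlated limit.
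\end{abstract}

\maketitle

\section{Introduction}

The entropy of an extremal black hole can be computed from its near-horizon geometry alone~\cite{Sen}, but this computation does not tell whether the black hole exists. Chen, Gal'tsov and Orlov examined this question in the four-dimensional Einstein-Maxwell-dilaton (EMD) theory with a dilaton-coupled Gauss-Bonnet term (the EDGB model), first for electric solutions~\cite{CGO1} and then for dyons~\cite{CGO}. They extended power series from the horizon numerically, and found asymptotically flat dyons in a sequence of bands in the plane of the dilaton coupling $a$ and the magnetic charge $q_m$. The bands are separated by gaps around curves $\Upsilon_j=0$ on which the series break down. In terms of
\begin{equation}
{\cal Q}=\frac{q_m^2(q_m^2+4\alpha)}{4\alpha^2},
\end{equation}
where $\alpha$ is the Gauss-Bonnet coupling, these curves accumulate at ${\cal Q}=a^2-1$. The asymptotic dilaton $\phi_\infty$ of these solutions is fixed by the charges. Their relation to the EMD dyons, known for $a^2=j(j+1)/2$~\cite{PTW}, was left open.

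The uncorrected theory is now well understood. The discrete couplings were traced to analyticity of the horizon~\cite{GKO}. If non-integer powers are admitted, as in the theory of non-supersymmetric attractors~\cite{GIJT}, the extremal mass obeys a first order equation for any $a$~\cite{CCPS}. Zhou recently proved that this equation has a global solution, which gives an exterior geometry for every charge ratio~\cite{Zhou}. With curvature corrections, the results known to us are local, perturbative or numerical. Closest to our problem is Ref.~\cite{CPTY}, where non-analytic Gauss-Bonnet attractors with free asymptotic moduli were studied by series expansions and to second order in $\alpha$. First order mass shifts were computed in~\cite{LNS,EH}, and numerical extremal solutions of a related model were found in~\cite{HRU}.

Here we treat the EDGB equations without expanding in $\alpha$. A black hole will be called {\em regular} if the radial equations do not degenerate on or outside the horizon; the precise definition is given in Sec.~IV. Our main result is that {\em there is an absolute constant $C$ such that for all $a>0$, $\alpha>0$ and $q_m\neq0$:}
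\begin{enumerate}
\item[(i)] {\em if ${\cal Q}\ge a^2+C/(1+a)$, then a regular asymptotically flat extremal black hole exists for every electric charge $q_e\ne0$ and every real $\phi_\infty$; for $a\ge C$ its area radius increases outwards;}
\item[(ii)] {\em if ${\cal Q}\le a^2-C/(1+a)$, then there is no regular asymptotically flat extremal black hole with non-decreasing area radius, whatever $q_e$ and $\phi_\infty$ are.}
\end{enumerate}
All solutions are understood to be static and spherically symmetric. At large $a$ the boundary of existence is thus ${\cal Q}=a^2+O(1/a)$, or
\begin{equation}\label{threshold}
q_m^2=2\alpha\left(\sqrt{1+a^2}-1\right)+O(\alpha/a^2).
\end{equation}
This boundary cannot be reached by treating the Gauss-Bonnet term as a small correction, because there it cancels the effective radial kinetic term of the dilaton. In comparison with~\cite{CGO}, the region (i) has no gaps and $\phi_\infty$ is free, while (ii) shows that at a given large $q_m$ the sequence of bands terminates.

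The paper is organized as follows. Sec.~II reduces the field equations to a four-dimensional dynamical system. Secs.~III and IV describe its fixed points, the horizon and flat space. In Sec.~V we prove (i) and (ii), derive a BPS-type limit, and establish the relation to the EMD dyons. Two estimates are proved in the Appendices.

\section{General setting}

The action is
\begin{equation}\label{action}
S=\frac1{16\pi}\int\left\{R-2(\partial\phi)^2-{\rm e}^{2a\phi}\left(F^2-\alpha{\cal L}_{\rm GB}\right)\right\}\sqrt{-g}\,d^4x,
\end{equation}
with ${\cal L}_{\rm GB}=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\kappa\lambda}R^{\mu\nu\kappa\lambda}$. We take
\begin{equation}
ds^2=-w\,dt^2+\frac{dr^2}{w}+\rho^2d\Omega_2^2,\qquad A=-f\,dt-q_m\cos\theta\,d\varphi,
\end{equation}
and the Maxwell equation gives $f'=q_e\rho^{-2}{\rm e}^{-2a\phi}$.

\subsection{Equations of motion}

Let a dot denote the derivative with respect to $\tau$, where $d\tau=dr/(\rho\sqrt w)$. We use the dimensionless variables
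\begin{equation}
p=\sqrt w\,\rho',\quad u=\rho(\sqrt w)',\quad v=\rho\sqrt w\,\phi',\quad
m=\frac{q_m^2}{\rho^2}\exp(2a\phi),\quad e=\frac{q_e^2}{\rho^2}\exp(-2a\phi).
\end{equation}
The Gauss-Bonnet coupling enters through
\begin{equation}
z=\frac{4\alpha}{\rho^2}\exp(2a\phi)=\frac{2s}{1-s}\,m,\qquad s=\frac{2\alpha}{q_m^2+2\alpha},\qquad s^{-2}={\cal Q}+1 .
\end{equation}
The value $s=0$ gives the EMD theory. We abbreviate
\begin{gather}
\sigma=av,\qquad g=2z\sigma,\qquad k=1-p^2,\qquad c=1-gp,\qquad h=1-gu,\nonumber\\
X=2p+gk,\qquad Y=p+cu,\qquad T=m+e,\qquad \vartheta=\tfrac12\ln(m/e)=2a\phi+\ln|q_m/q_e| .
\end{gather}
The Hamiltonian constraint and the equations of motion of~\cite{CGO} become
\begin{align}
&T=hk-2cpu+v^2=1-2pY+p^2+v^2-guk,\label{con}\\
&2c(\dot p-pu)+k\Theta=-2v^2,\label{eqp}\\
&\dot Y=T-v^2-cu^2=1-Y^2-gu(k+cpu),\label{eqY}\\
&\dot v+(u+p)v-az\left[k(\dot u+u^2-pu)-2pu\dot p\right]=a(m-e),\label{eqv}\\
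&\dot m=2(\sigma-p)m,\qquad \dot e=-2(\sigma+p)e,\qquad\dot\vartheta=2\sigma,\label{eqm}
\end{align}
where $\Theta=\dot g+(p-u)g=2z\dot\sigma+g(2\sigma-p-u)$.

\subsection{The dynamical system}

Eqs.~(\ref{con})--(\ref{eqY}) give
\begin{equation}
c(\dot u+u^2-pu)=h\left(k-2pu+\frac{v^2}c\right)-2cpu+\left(\frac{hk}{2c}+pu\right)\Theta .
\end{equation}
Substituting this and (\ref{eqp}) into (\ref{eqv}), we obtain the dilaton equation in solved form,
\begin{equation}\label{main}
\Delta\,\dot\sigma+(u+p)\sigma=a^2{\cal R},\qquad {\cal R}=m+z{\cal G}-e,
\end{equation}
with
\begin{align}
\Delta&=1-a^2z^2\Lambda,\qquad \Lambda=\frac{hk^2}{c^2}+\frac{4puk}c,\\
{\cal G}&=\frac{hk}c\left(k-2pu+\frac{v^2}c\right)-2pu\left(k+pu-\frac{v^2}c\right)+\frac{g\Lambda}2(2\sigma-p-u).
\end{align}
The determinant of the coefficients of $\dot p,\dot u,\dot v$ is proportional to $c^2\Delta$. Zeros of such determinants are a known source of singularities in Gauss-Bonnet gravity~\cite{AP}. After eliminating $e$ by (\ref{con}), we have an analytic autonomous system for $(p,u,v,m)$ in the region $c>0$, $\Delta>0$, with parameters $a$ and $s$. (For an earlier use of dynamical systems in this model see~\cite{MM}.)

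Two consequences will be needed. First, Eq.~(\ref{eqp}) can be written as
\begin{gather}
\dot X=uX-2v^2-gp(k+2pu)=\mu X-2\Delta_1v^2,\label{eqX}\\
\mu=u-\tfrac12g(k+2pu),\qquad\Delta_1=1-a^2z^2k(k+2pu).\nonumber
\end{gather}
Second, differentiating (\ref{main}) and putting $\hat T=T+z{\cal G}$, we find
\begin{equation}\label{second}
\Delta\ddot\sigma+\dot\Delta\dot\sigma+\frac{d}{d\tau}[(u+p)\sigma]+2pa^2{\cal R}=a^2\left(2\sigma\hat T+z\dot{\cal G}\right).
\end{equation}

\section{Local solutions with $AdS_2\times S^2$ horizon}

\subsection{Horizon exponents}

An $AdS_2\times S^2$ horizon is a fixed point with $p=v=0$ and $u>0$, approached as $\tau\to-\infty$. The equations then give $T=1$, $u=1$ and $e=m+z$. Hence there is exactly one such point,
\begin{equation}
{\sf H}:\qquad p=v=0,\quad u=1,\quad m=\frac{1-s}2,\quad e=\frac{1+s}2,\quad z=s,\quad\Delta=\Delta_1=1-a^2s^2 .
\end{equation}
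Let $as<1$. In the local coordinates $(X,Y,\sigma,\vartheta)$ the linearized system is
\begin{gather}
\dot X=X,\qquad\delta\dot Y=-2\delta Y-2s\sigma,\qquad\delta\dot\vartheta=2\sigma,\nonumber\\
(1-a^2s^2)(\dot\sigma+\sigma)=a^2(1+s)\delta\vartheta-2a^2sX.\label{lin}
\end{gather}
Its eigenvalues are $1,\,-2,\,n,\,-1-n$, where $n>0$ solves
\begin{equation}\label{n}
\frac{n(n+1)}2=\frac{a^2(1+s)}{1-a^2s^2}.
\end{equation}
The curves $\Upsilon_j=0$, $j\ge2$, of~\cite{CGO} are exactly the resonances $n=j$, and they accumulate at $as=1$. The unstable manifold of ${\sf H}$ is two-dimensional, so the orbits leaving the horizon form a circle. A power series ansatz selects only isolated points of this circle when $n$ is not an integer.

\subsection{Smoothness of the horizon}

The curvature components in the static orthonormal frame are, up to signs, $\rho^{-2}$ times $\dot p$, $\dot u+u^2-pu$, $pu$ and $k$. The algebraic curvature invariants are therefore bounded at the horizon for all $n$.

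To say more, take $\xi=\sqrt w$ as the independent variable. Since $\dot\xi=u\xi$, the deviation ${\bf y}$ from ${\sf H}$ obeys an analytic equation
\begin{equation}\label{BB}
\xi\,\frac{d{\bf y}}{d\xi}=L{\bf y}+O({\bf y}^2),
\end{equation}
with $L$ given by (\ref{lin}). For $n>1$ the Poincar\'e-Dulac theorem~\cite{IY} provides analytic coordinates on the unstable manifold in which the solutions are
\begin{equation}
y_1=b_1\xi,\qquad y_2=\xi^n\left(b_2+\gamma\,b_1^n\ln\xi\right).
\end{equation}
Here $b_1,b_2$ are arbitrary, and the logarithmic term is absent unless $n$ is an integer. Now $\rho^4=q_e^2q_m^2/(me)$ and $\phi$ are analytic in ${\bf y}$, and $dr=\rho\,d\xi/u$. Thus $w,\rho,\phi$ are $C^l$ functions of $r$ up to the horizon for every integer $l<n$.

The solution continues to $\xi<0$ with the same smoothness: there we take $y_2=0$ for non-integer $n$, and use $\ln|\xi|$ for integer $n$. In ingoing Eddington-Finkelstein coordinates this is a $C^l$ extension through the horizon. It is a classical solution when $n>2$, which by (\ref{n}) holds whenever $a^2\ge3$ and $s>0$.

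\section{Asymptotic behavior}

Flat space is the fixed point ${\sf F}$ with $p=1$ and $u=v=m=e=0$. In the local coordinates $(u,v,m,e)$ the linearized system is
\begin{equation}
\dot u=-u+m+e,\qquad\dot v=-v+a(m-e),\qquad\dot m=-2m,\qquad\dot e=-2e .
\end{equation}
So ${\sf F}$ is a sink. Along an orbit tending to it, $\rho$ grows as $\exp\tau$, while $w$ and $\phi$ have finite limits. After a rescaling of $t$ the solution is asymptotically flat. Its mass and dilaton charge are $M=\lim\rho u$ and $D=-\lim\rho v$, and its rescaled charges are given by $Q_e^2=\lim\rho^2e$ and $Q_m^2=\lim\rho^2m$. Convergence to ${\sf F}$ is an open condition on the initial point and the parameters, and the asymptotic data depend continuously on both.

By a {\em regular black hole} we mean an orbit from ${\sf H}$ to ${\sf F}$ on which $c>0$ and $\Delta>0$, the end points included. In particular $as<1$. Given such an orbit and any $q_e\ne0$, the fields are recovered from $\rho^4=q_e^2q_m^2/(me)$, $\vartheta$ and $\dot\xi=u\xi$. Prescribing $\phi_\infty$ is the same as prescribing $\vartheta_\infty$.

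At $p=\pm1$, Eqs.~(\ref{con}) and (\ref{eqp}) give $\dot p=-(T+v^2)/(2c)<0$. An orbit leaving ${\sf H}$ can therefore neither reach $p=1$ at finite $\tau$ nor return from $p=-1$. Hence $|p|<1$ on every regular black hole.

\section{Global solutions}

From now on the constants in $O(\cdot)$ are absolute: they do not depend on $a$, $s$ or the orbit. We first fix a large number $a_0$, and then take $C$ large in terms of $a_0$.

We start with a simple estimate. Suppose that $s$ is small, and that a regular black hole has $|\sigma|\le3$ and $|v|\le8$ up to some value of $\tau$. Then on that interval $m=O(1)$ and
\begin{equation}\label{basic}
z,\ g,\ Y-1,\ \dot Y=O(s),\qquad u=1-p+O(s),\qquad X=2p+O(s),\qquad T=(1-p)^2+v^2+O(s).
\end{equation}
Indeed, as long as $m\le100$ and $|Y-1|\le1/2$ we have $z,g=O(s)$ and $\dot Y=1-Y^2+O(s)$. Since $Y(-\infty)=1$, this gives $Y=1+O(s)$. The constraint then gives $m<T\le68+O(s)$, so neither provisional bound is ever reached.

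\subsection{The determinant at large dilaton coupling}

Let $a\ge a_0$, so that $s<1/a$ is small. Consider a regular black hole and let $\tau_1$ be the first point where $X=1$. It exists because $X=2$ at ${\sf F}$. Assume that
\begin{equation}\label{hyp}
X>0,\qquad|\sigma|\le3\qquad\mbox{for }\tau\le\tau_1 .
\end{equation}
In Appendix A we show that for $\tau\le\tau_1$ this implies
\begin{equation}\label{fine}
\sigma=O(\omega),\qquad g,\ Y-1=O(\omega/a),\qquad\omega=X(X+1/a).
\end{equation}
Put $y=X/2$. Up to errors $O(\omega/a)$ we then have
\begin{gather}
p=y,\qquad u=1-y,\qquad\dot y=y(1-y),\qquad T=(1-y)^2,\nonumber\\
\Lambda=(1-y)^2(1+y)(1+5y),\qquad{\cal G}={\cal G}_0(y):=1-4y+8y^3-5y^4 .\label{RN}
\end{gather}
Since $\omega/a=O(y/a)$, it follows that $p>0$ and that $y$ and $\omega$ increase. Moreover,
\begin{equation}
{\cal R}=(1-y)^2\left(\frac m{m_0}-1\right)+O(\omega/a),\qquad m_0(y)=\frac{(1-s)(1-y)^2}{2(1-s+s{\cal G}_0)} .
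\end{equation}

We claim that $\zeta=\ln(m/m_0)$ is $O(\omega/a)$. By the mean value theorem the interval $[\tau-1/a,\tau]$ contains a point where $\dot\sigma=O(a\omega(\tau))$. At that point (\ref{main}) gives ${\cal R}=O(\omega(\tau)/a)$, and so $\zeta=O(\omega(\tau)/a)$. On the whole interval
\begin{equation}
\dot\zeta=2\sigma-2p+\frac{2\dot y}{1-y}+O(s\dot y)=O(\omega),
\end{equation}
which proves the claim. Consequently
\begin{equation}
1-\Delta=a^2s^2\exp\Phi,\qquad
\Phi=\ln\frac{(1-y)^6(1+y)(1+5y)}{(1-s+s{\cal G}_0)^2}+O\!\left(\frac{y^2}a+\frac y{a^2}\right).
\end{equation}

For $0<y\le1/2$ one has $\Phi\le-3y^2+O(y/a)$, so $\Phi$ can be positive only for $y=O(1/a)$. In that range
\begin{equation}
\Phi=8sy-16y^2+O(a^{-3}).
\end{equation}
The quadratic has its maximum $s^2$ at $y=s/4$. Thus
\begin{equation}\label{min}
\inf_{\tau\le\tau_1}\Delta=1-a^2s^2\left[1+s^2+O(a^{-3})\right]=s^2\left[{\cal Q}+1-a^2-a^2s^2+O(1/a)\right].
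\end{equation}
When $as$ is close to one, $\Delta$ dips below its horizon value at $p\simeq s/4$. This is the origin of the threshold.

The same expression bounds $\Delta_1$ from below, since $k(k+2pu)\le\Lambda+O(\omega/a)$.

\subsection{Absence of black holes below the threshold}

Let ${\cal Q}\le a^2-C/(1+a)$, and suppose that there is a regular black hole with $p\ge0$. Regularity requires $as<1$, that is, ${\cal Q}>a^2-1$. Hence $1+a>C$, so $a\ge a_0$, and also $a^2s^2=1+O(a^{-2})$. In Appendix B we show that $p\ge0$ implies (\ref{hyp}). Eq.~(\ref{min}) then gives
\begin{equation}
\inf_{\tau\le\tau_1}\Delta=s^2\left[{\cal Q}-a^2+O(1/a)\right]<0
\end{equation}
for $C$ large. This contradiction proves (ii).

\subsection{A priori bounds above the threshold}

Fix $a$, and let $s_1$ correspond to a magnetic charge satisfying the condition in (i). We will vary $s$ in $[0,s_1]$. Note that $as_1<1$, and that $s_1\to0$ uniformly in $a$ as $C\to\infty$. Put $v_*=2/a$ for $a\ge1/4$ and $v_*=1$ for $a<1/4$. Call a regular black hole {\em admissible} if
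\begin{equation}\label{adm}
|v|<v_*,\qquad\Delta_1>0
\end{equation}
along it. We show that admissible orbits stay uniformly away from equality in (\ref{adm}), and from $c=0$ and $\Delta=0$.

The estimates (\ref{basic}) hold on the whole orbit, so $c=1+O(s)$. By (\ref{eqX}), $\dot X\le\mu X$, and a non-positive $X$ could never become positive. Hence $X>0$ and $p\ge-O(s)$. Since $z=O(sm)$, we also have $m+z{\cal G}>0$. This gives $|{\cal R}|\le\hat T$ and $z=O(s\hat T)$.

Consider a point where $|\sigma|$ is maximal. There $\dot\sigma=0$, so
\begin{equation}\label{ext}
(u+p)|\sigma|=a^2|{\cal R}|\le a^2\hat T .
\end{equation}
For $a<1/4$ we have $\hat T\le2+O(s)$, and (\ref{ext}) gives $|v|\le1/2+O(s)$. For $a\ge1/4$, note that $\Theta,\dot g=O(s)$ at this point. Therefore $\dot p,\dot u,\dot{\cal G}=O(1)$, and the derivative of $u+p=Y+gpu$ is $O(s)$. If $|\sigma|\ge3/2$, Eqs.~(\ref{second}) and (\ref{ext}) yield
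\begin{equation}
\Delta\,\ddot\sigma/\sigma\ge[2-O(s)]\,a^2\hat T-2-O(s)\ge2|\sigma|-2-O(s)>0,
\end{equation}
which is impossible at a maximum. In both cases $|v|\le3v_*/4$.

If $a\le a_0$, then $az$ is small and $\Delta,\Delta_1\ge1/2$. If $a\ge a_0$, then (\ref{hyp}) holds. For $\tau\le\tau_1$ the first expression in (\ref{min}) gives a lower bound on $\Delta$ and $\Delta_1$ which decreases with $s$. The second expression shows that this bound is positive at $s=s_1$, for $C$ large. Since $\dot X>0$ whenever $X=1$, for $\tau\ge\tau_1$ we have $X\ge1$. Up to errors $O(1/a)$ this gives
\begin{equation}
p\ge\tfrac12,\qquad m\le\tfrac14,\qquad az\le\tfrac12,\qquad k(k+2pu)\le\Lambda\le3,
\end{equation}
so $\Delta,\Delta_1\ge1/5$ there. We also see that $p>0$ everywhere when $a\ge a_0$.

Finally, at an extremum of $\vartheta$ Eq.~(\ref{main}) reads $\Delta\ddot\vartheta=2a^2[m(1+O(s))-e]$. This excludes maxima with $\vartheta>1$ and minima with $\vartheta<-1$. Thus
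\begin{equation}\label{theta}
|\vartheta|\le\max(1,|\vartheta_\infty|).
\end{equation}

\subsection{Asymptotically flat dyons}

The orbits leaving ${\sf H}$ for $0\le s\le s_1$ form a cylinder $[0,s_1]\times S^1$. They can be labeled by their intersections with small closed curves in the unstable manifolds, transverse to the flow. Since ${\sf F}$ is a sink, the admissible orbits form an open subset ${\cal O}$, and $\vartheta_\infty$ is continuous on ${\cal O}$.

{\em The map $\vartheta_\infty:{\cal O}\to\mathbb R$ is proper.} To see this, take a convergent sequence of admissible orbits with bounded $\vartheta_\infty$. By Sec.~V\,C the limiting orbit exists for all $\tau$, obeys the same uniform bounds, and has bounded $\vartheta$. We only need to show that it tends to ${\sf F}$. Consider
\begin{equation}
V=-\tfrac12\ln(me)+\ln(1+z)-\frac X4,\qquad
\dot V=\frac{X+gp^2}{1+z}-\frac{\mu X}4+\frac{\Delta_1v^2}2 .
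\end{equation}
On admissible orbits $\mu\le1+O(s)$ and $|gp^2|\le O(s)(X+g^2)$. For $a\le a_0$ we have $g^2\le v^2$ and $\Delta_1\ge1/2$. For $a\ge a_0$ we have $g^2=O(X)$ by (\ref{fine}). In either case
\begin{equation}
\dot V\ge\frac X2+\frac{\Delta_1v^2}4\ge0,
\end{equation}
and this inequality passes to the limiting orbit.

Suppose that $V$ were bounded on it. Then its $\omega$-limit set would consist of complete orbits with $X=v=0$ and $Y$ close to one. On these $p=0$ and $\dot Y=1-Y^2$, which forces $u=Y=1$, and then ${\cal R}=0$ identifies them with ${\sf H}$. The monotone function $V$ would have equal limits at both ends. It would be constant, and the orbit would be the point ${\sf H}$ itself, which is false. Hence $V\to\infty$. Since $\vartheta$ is bounded, $m,e,g\to0$. Then $Y\to1$ by (\ref{eqY}), and (\ref{con}) gives $(1-p)^2+v^2\to0$. This proves properness.

By homotopy invariance of the Brouwer degree~\cite{Deimling}, the degree of $\vartheta_\infty$ on the slice of ${\cal O}$ at fixed $s$ depends neither on $s$ nor on the target value. We compute it at $s=0$ and the target value zero. There $Y\equiv1$ and
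\begin{equation}
\ddot\vartheta+\dot\vartheta=2a^2T\tanh\vartheta .
\end{equation}
By the maximum principle, $\vartheta_\infty=0$ implies $\vartheta\equiv0$. The only such orbit is the Reissner-Nordstr\"om one, $\dot p=p(1-p)$ with $0<p<1$, and it is admissible. The duality $(\vartheta,v)\to(-\vartheta,-v)$ acts on the unstable manifold as a reflection fixing this orbit, and it reverses the sign of $\vartheta_\infty$. So $\vartheta_\infty$ changes sign at its only zero, and the degree is $\pm1$.

It follows that at $s=s_1$ every real value of $\vartheta_\infty$ is attained. This proves (i).

\subsection{The BPS limit}

Near the edges of the numerical bands the global charges were observed to approach a BPS-type relation~\cite{CGO}. For our solutions this relation follows at the electric end of the family.

Fix $a$ and $s$, and take admissible orbits with $\vartheta_\infty\to-\infty$. Mark each at its entry into a fixed small forward invariant neighborhood of ${\sf F}$, and measure lengths in units of $\rho$ at that point. There $\vartheta-\vartheta_\infty$ is bounded, so any limit of the marked points has $m=0$. By Sec.~V\,C the orbit through this limit point is bounded for all $\tau$, with $Y$ close to one. Since $z=0$ on it, (\ref{eqY}) forces $Y\equiv1$, and the remaining equations give
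\begin{equation}
\frac d{d\tau}(v+au)=-(v+au).
\end{equation}
Boundedness as $\tau\to-\infty$ implies $v=-au$, and then $e=(1+a^2)u^2>0$. This is the extremal electric solution of~\cite{GM,GHS}. By continuity $D/M\to a$ and $Q_e^2/M^2\to1+a^2$, so
\begin{equation}
\frac{a^2M^2+D^2}{Q_e^2+Q_m^2}\to\frac{2a^2}{1+a^2}.
\end{equation}

\subsection{Analytic horizons and relation to EMD dyons}

Analytic horizons correspond to convergent series ${\bf y}=\sum_{i\ge1}{\bf y}_i\xi^i$ solving (\ref{BB}). We normalize $\xi$ by $X=2\xi+O(\xi^2)$. This is possible for every analytic EMD black hole, because at $s=0$ the ratio $X/\xi$ is positive and non-increasing by (\ref{eqX}).

We use the classical Briot-Bouquet argument. Suppose that a polynomial of degree $j$ solves (\ref{BB}) through order $\xi^j$, and that no integer above $j$ is an eigenvalue of $L$. On series starting with $\xi^{j+1}$, with the norm $\sum|{\bf y}_i|\epsilon^i$, the operator $\xi\partial_\xi-L$ has a bounded inverse. For small $\epsilon$ the equation for the remainder is a contraction. So the polynomial extends to a unique analytic solution, which depends continuously on the polynomial and on $a,s$.

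Put $a_j^2=j(j+1)/2$. If $a$ is not one of the $a_j$, we start from the eigenvector of $L$ with eigenvalue 1. At $s=0$ this gives the Reissner-Nordstr\"om orbit, and convergence to ${\sf F}$ is an open condition. Hence {\em for every such $a$ and all sufficiently large $q_m^2/\alpha$ there is a regular black hole with an analytic horizon.} It tends to the Reissner-Nordstr\"om solution as $s\to0$, as found in~\cite{CGO}.

Now take any analytic extremal EMD dyon with $a=a_j$ and non-constant dilaton. For $j\ge2$ and $(a,s)$ near $(a_j,0)$, the coefficients ${\bf y}_1,\dots,{\bf y}_{j-1}$ are determined and are analytic in $(a,s)$. At the next order we have $(j-L){\bf y}_j={\bf n}_j(a,s)$, with ${\bf n}_j$ a polynomial in the lower coefficients. This fixes ${\bf y}_j$, except for its component $B$ along the eigenvector with eigenvalue $n$. That component must satisfy
\begin{equation}\label{obs}
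[\,j-n(a,s)\,]\,B=\Omega_j(a,s),
\end{equation}
where $\Omega_j$ is the corresponding component of ${\bf n}_j$. At $s=0$ the Reissner-Nordstr\"om series solves the recursion for every $a$ with $B=0$, so $\Omega_j(a,0)=0$. The chosen dyon has $B\neq0$, by uniqueness of the series. Since $\partial n/\partial a>0$, the implicit function theorem solves (\ref{obs}) at this fixed $B$ for an analytic function $a(s)$ with $a(0)=a_j$.

For $j=1$, let $B\ne0$ be the coefficient of $\xi$ in $\vartheta$. Then (\ref{obs}) is replaced by the eigenvector condition from (\ref{lin}),
\begin{equation}
\left[a^2(1+s+s^2)-1\right]B=4a^2s,
\end{equation}
which gives $a(s)$ explicitly.

Along the curve $a(s)$ the analytic local solution is close to the chosen dyon, so it reaches ${\sf F}$ for small $s$. Therefore {\em every such EMD dyon is a limit of regular EDGB dyons with analytic horizons.} The limits $a\to a_j$ and $q_m^2/\alpha\to\infty$ have to be taken together, along a curve determined by the dyon.

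\section{Discussion}

We have shown that extremal dyons of the model (\ref{action}) exist throughout a region of the $(a,q_m)$ plane without gaps, for all electric charges and all values of the asymptotic dilaton. In this region the entropy $2\pi|q_e|\sqrt{q_m^2+4\alpha}$ found locally in~\cite{CGO} belongs to global solutions, and the attractor is reached from every point of the moduli space.

At large $a$ the region ends at (\ref{threshold}). In the strip $a^2-1<{\cal Q}\le a^2-C/(1+a)$ the horizon is non-degenerate and its exponents are real, so the near-horizon geometry gives no sign of an obstruction. Yet it does not extend to a regular black hole with monotone area. By (\ref{n}), the largest exponent of such black holes at small $s$ is $n=\sqrt2\,s^{-2}[1+O(s)]$. Only finitely many of the strips $j<n<j+1$ are therefore occupied at a given large magnetic charge.

Some limitations should be stated. We have not computed $C$, so at moderate couplings such as $a=1$ the bound on $q_m$ is uniform but not explicit, and its optimal value remains unknown. For $n\le2$ the horizons in (i) need not be $C^2$. Statement (ii) does not cover solutions which cross $c^2\Delta=0$ or whose area is not monotone. We have not addressed uniqueness or stability. Finally, near the threshold the Gauss-Bonnet term is not small, so in a string effective action further corrections could move the boundary.

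\appendix

\section{The dilaton gradient near the horizon}

We derive (\ref{fine}) from (\ref{hyp}). For $\tau\le\tau_1$ the estimates (\ref{basic}) hold with $s<1/a$. In particular $\mu>0$, $\hat T\ge1/5$, and $\Delta,\Delta_1=O(1)$. Choose $C_1$ such that $|gu(k+cpu)|\le C_1|\sigma|/(2a)$, and put
\begin{equation}
N=\max\left(|\sigma|,\ a|Y-1|/C_1\right)=O(1).
\end{equation}
It suffices to prove $N\le K\omega$ with an absolute constant $K$. We fix $K$ large, and then take $a_0$ large in terms of $K$.

For large $K$ the difference $N-K\omega$ is negative at $\tau_1$, and it tends to zero at the horizon. If it is positive somewhere, it has a positive interior maximum. We work at that point, where $N>K\omega$. From (\ref{eqX}) and $v^2\le3N/a^2$ we get
\begin{equation}
-O(KN/a^2)\le K\dot\omega\le O(N).
\end{equation}

If $N=a|Y-1|/C_1$ there, the derivative of this function must equal $K\dot\omega$. But by (\ref{eqY}) the derivative is at most $-(1+Y)N+N/2\le-N$. This is impossible for large $a$.

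So $N=\varsigma\sigma$ with $\varsigma=\pm1$, and
\begin{equation}
\varsigma\dot\sigma=K\dot\omega=O(N),\qquad\varsigma\ddot\sigma\le K\ddot\omega .
\end{equation}
Eqs.~(\ref{eqp}), (\ref{eqY}) and (\ref{eqm}) now show that the derivatives of $p,u,v,g$ and $az$ are $O(X+N)$. The same then holds for $\dot\Delta$, $\dot{\cal G}$ and $\ddot X$. It follows that
\begin{equation}
K\ddot\omega=K\left[2\dot X^2+(2X+1/a)\ddot X\right]=O(KN).
\end{equation}
Since $X/a\le\omega<N/K$, we have $|z\dot{\cal G}|\le C_2(1/K+1/a)N$, with $C_2$ independent of $K$. Also $a^2{\cal R}=O(N)$ by (\ref{main}). Multiplying (\ref{second}) by $\varsigma$ and using $\Delta>0$, we obtain
\begin{equation}
O(KN)\ge a^2N\left(\frac25-\frac{C_2}K-\frac{C_2}a\right).
\end{equation}
For $K\ge10C_2$ and large $a$ this is false, which proves (\ref{fine}). Only the sign of $\Delta$ and an upper bound on it were used, so the estimate is uniform up to the threshold.

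\section{Exclusion of a runaway dilaton}

Let $a\ge a_0$. We show that a regular black hole with $p\ge0$ satisfies (\ref{hyp}).

Suppose that $|\sigma|$ reaches the value 3 at or before $\tau_1$. Let $\varsigma$ be the sign of $\sigma$ at the first such point, and let $\tau_a$ be the last earlier point where $\varsigma\sigma=2$. At $\tau_a$ the estimates (\ref{basic}) hold, $T\ge1/5$, and $\varsigma\dot\sigma\ge0$. Eq.~(\ref{main}) gives $\varsigma(m-e)\ge-O(1/a)$. Write $m_+=m$ and $m_-=e$. Then $m_\varsigma(\tau_a)\ge1/11$. By (\ref{eqm}), $m_\varsigma$ increases and $m_{-\varsigma}$ decreases as long as $\varsigma\sigma\ge2$.

\subsection{Bounds on a short interval}

Consider an interval starting at $\tau_a$ on which
\begin{equation}\label{win}
\varsigma\sigma\ge2,\qquad X\le3/2,\qquad|Y-1|\le1/100 .
\end{equation}
We use the identities $c^2=1-gX+g^2$ and $u=(Y-p)/c$.

For $\varsigma=+1$, the inequalities $p\ge0$ and $2p+gk\le3/2$ give $p\le3/4$ and $0<g<4$. Also $c^2\ge1-X^2/4\ge7/16$.

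For $\varsigma=-1$ we have $c\ge1$, $|u|\le2$ and $m=O(1)$. Since $az\le3m$, the constraint gives $v^2\le e+O(1+|v|)$, so $v^2=O(1+e)$. The product $me$ does not increase for $p\ge0$, so $me\le1/4$. Hence $g^2=O(m^2v^2)=O(1)$.

In both cases $g$, $u$, $1/c$ and $X$ are bounded, and
\begin{equation}\label{short}
\dot Y=O(1),\qquad\dot X=-2v^2+O(1),\qquad T=v^2+O(1).
\end{equation}
So there is a small absolute $\delta>0$ such that, on $I=[\tau_a,\tau_a+\delta]$, the last two conditions in (\ref{win}) hold as long as the first does. On such an interval
\begin{equation}\label{int}
\int T\,d\tau=O(1).
\end{equation}

\subsection{The gradient cannot return}

Suppose that $\varsigma\sigma$ first returns to 2 at $\tau_b\in I$, $\tau_b>\tau_a$. There $\varsigma\dot\sigma\le0$, and $m=O(1)$ by (\ref{short}). Hence $g=O(1/a)$ and $p\le3/4+O(1/a)$, and the constraint gives $T\ge1/25$. Write (\ref{main}) as
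\begin{equation}
\Delta\dot\sigma=a^2T\left(\tanh\vartheta+\frac Wa\right),\qquad W=\frac{az{\cal G}-(u+p)v}T .
\end{equation}
At the fixed value $\sigma=2\varsigma$, the quantity $W$ is a function of $(X,Y,m)$. For bounded arguments and $T\ge1/25$ it is bounded and Lipschitz, uniformly in $a$. The signs of $\dot\sigma$ give
\begin{equation}\label{two}
\varsigma\tanh\vartheta(\tau_a)\ge-\varsigma W(\tau_a)/a,\qquad
\varsigma\tanh\vartheta(\tau_b)\le-\varsigma W(\tau_b)/a .
\end{equation}
Between the two points $\varsigma\dot\vartheta\ge4$. So $\vartheta=O(1/a)$ there, and $d=|\vartheta(\tau_b)-\vartheta(\tau_a)|\ge4(\tau_b-\tau_a)>0$. By (\ref{eqm}), $m$ and $e$ stay bounded on $[\tau_a,\tau_b]$, and by (\ref{short}) so does $v$. Thus $X$, $Y$ and $m$ change by $O(d)$. Subtracting the inequalities (\ref{two}) gives $d=O(d/a)$, which is impossible for large $a$.

Hence $\varsigma\sigma\ge2$ on all of $I$. For $\tau\ge\tau_a+\delta/4$ we then have $\varsigma\vartheta\ge\delta/2$, so $\varsigma(m-e)$ exceeds a positive absolute constant. Wherever $|v|\le1$, the quantities $m$ and $\Delta$ are bounded, and (\ref{main}) reads
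\begin{equation}
\Delta\dot v=a\left[m-e+O(v^2)\right]+O(1).
\end{equation}
There are therefore absolute constants $v_0,\kappa>0$ such that $\varsigma\dot v\ge\kappa a$ whenever $\varsigma v\le v_0$ on this part of $I$. For large $a$ this implies $\varsigma v\ge v_0$ on the second half of $I$. There $m_\varsigma$ grows exponentially at a rate of at least $2(av_0-1)$, which contradicts (\ref{int}). We conclude that $|\sigma|<3$ for $\tau\le\tau_1$.

\subsection{Positivity of $X$}

The estimates (\ref{basic}) now hold up to $\tau_1$. Suppose that $X\le0$ at some point of this range. Since $p\ge0$, we have there $g\le0$, $p\le|g|/2=O(1/a)$ and $u=1+O(1/a)$. Then $1\le c\le1+g^2/2$ and $h=1+|g|u\ge c^2$. This gives $\Lambda\ge k(k+2pu)$, that is, $\Delta_1\ge\Delta>0$. By (\ref{eqX}), $\dot X\le\mu X$ near every such point, so $X$ cannot become positive afterwards. This contradicts $X(\tau_1)=1$ and completes the proof of (\ref{hyp}).

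\end{document}
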